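\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{intro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A short proof of global existence for a quasi-linear wave-Klein-Gordon system in two space dimensions, with mildly decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Stingo's global existence theorem for a quadratic quasi-linear wave-Klein-Gordon system in the plane. The quasi-linear part of the argument is a single weighted energy inequality, in which only ordinary derivatives are commuted with the system. Decay comes from one explicit change of unknown and two estimates for constant coefficient equations. At most one Klainerman vector field acts on the solution, and no para-differential or semi-classical calculus is needed. The proof gives the optimal decay rates, and it requires only a weight $\jb x^{1+\kappa}$, $\kappa>0$, on the data.
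\end{abstract}

\section*{Introduction}

This paper is about a wave equation and a Klein-Gordon equation in the plane, coupled through quasi-linear null forms. With $\Box=\partial_t^2-\Delta$ and $Q_0(f,g)=\partial_tf\,\partial_tg-\nabla f\cdot\nabla g$, the system is
\begin{equation}\label{sys}
\begin{cases}
\Box u=Q_0(v,\partial_1v),\\
(\Box+1)v=Q_0(v,\partial_1u),
\end{cases}
\qquad t\ge1,\ x\in\R^2 .
\end{equation}
The Cauchy data are
\begin{equation}\label{data}
(u,v,\partial_tu,\partial_tv)|_{t=1}=\e\,(u_0,v_0,u_1,v_1),
\end{equation}
where $u_0,v_0,u_1,v_1$ are real and satisfy
\begin{equation}\label{hyp}
\begin{gathered}
\|\nabla u_0\|_{H^n}+\|v_0\|_{H^{n+1}}+\|u_1\|_{H^n}+\|v_1\|_{H^n}\le1,\\
\sum_{1\le|\alpha|\le2}\big(\|x^\alpha\nabla u_0\|_{H^{|\alpha|}}+\|x^\alpha v_0\|_{H^{|\alpha|+1}}+\|x^\alpha u_1\|_{H^{|\alpha|}}+\|x^\alpha v_1\|_{H^{|\alpha|}}\big)\le1 .
\end{gathered}
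\end{equation}

In three space dimensions, small solutions of wave-Klein-Gordon systems were constructed by Georgiev \cite{Ge}, Katayama \cite{Ka} and LeFloch and Ma \cite{LM}, among others. The plane is harder, because free waves decay there only like $t^{-1/2}$ and free Klein-Gordon waves like $t^{-1}$. Stingo \cite{St} proved global existence for \eqref{sys}--\eqref{hyp}. Her proof uses up to three vector fields, para-differential normal forms, and a semi-classical reduction to an ordinary differential equation and a transport equation. Ifrim and Stingo \cite{IS} then obtained almost global existence for general null forms with two vector fields, and announced a global result.

Shorter global arguments are known when the data are more localized. Dong \cite{D2} and Zhang \cite{Zh} treat classes of quasi-linear systems containing \eqref{sys}. They work on hyperboloids, with compactly supported data and more than ten vector fields. For semi-linear systems, compact support is removed by Dong \cite{D1}, by Dong, Ma and Yuan \cite{DMY} and by Cheng \cite{Ch}, at the price of high powers of $\jb x$ on the data. To our knowledge, \cite{St} contains the only previous proof of the following statement, with $n$ an unspecified large integer.

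\begin{intro}\label{thm:stingo}
There is $\e_0>0$ such that, for $n\ge1500$, $0<\e<\e_0$ and data satisfying \eqref{hyp}, problem \eqref{sys}--\eqref{data} has a unique global solution with
\[
\partial_{t,x}u\in C^0([1,\infty);H^n),\qquad v\in C^0([1,\infty);H^{n+1})\cap C^1([1,\infty);H^n).
\]
\end{intro}

We prove it by a bootstrap on a single norm of low order, which contains one vector field. There are three steps.

First, we estimate many ordinary derivatives of the solution in an energy with weight $(q+\jb q)^2$, where $q=|x|-t$. The logarithmic derivative of this weight is $2/\jb q$. This is just enough to absorb the slowly decaying terms, given the decay of $\partial_1u$ that one vector field provides. The resulting bound grows like $t^3$. It is used only in an interpolation, after which the loss of a few derivatives costs a small power of $t$.

Second, we put $w=\partial_1u$ and $V=e^{-w/2}v$. Then
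\[
(\Box+1)V=\big(\tfrac14Q_0(w,w)-\tfrac12\Box w\big)V .
\]
With one vector field applied, the right hand side is still integrable in time, with room to spare. We spend that room on an extra weight $(t+|x|)^\kappa$. This replaces the second vector field that is normally needed for the sharp decay of $V$.

Third, the source of the wave equation is $\frac12\partial_1Q_0(V,V)$ up to integrable terms. Two Klein-Gordon waves resonate with a wave only at frequency zero, where the outer derivative compensates for the small divisor. One integration by parts in time then closes the bootstrap. Since $V$ solves an equation with integrable source, the only product estimate needed here is that $H^3$ is an algebra.

Several ingredients come from earlier work. The vector field inequalities are Klainerman's \cite{K2}, and the control of $\jb q\,\partial^2u$ through the equation follows \cite{KS,LM}. The energy inequality is a form of Alinhac's ghost weight method \cite{Al}, which was applied to wave-Klein-Gordon systems in \cite{IS,D1,DMY,Ch}. Weights that are powers of $\jb q$ occur in \cite{LR,D2}, and the cancellation between the two quasi-linear terms is used in \cite{IS,Zh}. The exponential substitution is a variant of Nirenberg's trick (see \cite{K1}); Zhao \cite{Za} recently used such a factor for a one-dimensional wave-Klein-Gordon system. The relation between boosts and weights on the profile is used as in Hayashi and Naumkin \cite{HN}, and the integration by parts in time is Shatah's normal form \cite{Sh}. Trading derivatives for small powers of $t$ is also a feature of \cite{St}. Our contribution is to combine these ideas so that one vector field suffices and none enters the quasi-linear estimate.

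Besides Sobolev and interpolation inequalities, we quote only the local theory of symmetric hyperbolic systems and the dispersive estimate for the free Klein-Gordon equation. We have not tried to lower the number of derivatives.

\numberwithin{equation}{section}

\section{Main Theorem and Preliminary Results}

\subsection{Statement of the main theorem}

\textsc{Notations.} We write $\partial_0=\partial_t$, $\partial=(\partial_0,\partial_1,\partial_2)$, $D=-i\nabla$ and $\Lambda=\jb D$. Multi-indices are always spatial. We set
\[
r=|x|,\quad \omega=x/r,\quad \tau=t+r,\quad q=r-t,
\]
\[
w=\partial_1u,\qquad \vec f=(f,\partial f),\qquad W=(\partial u,\vec v).
\]
Let $\Omega=x_1\partial_2-x_2\partial_1$, $Z_j=x_j\partial_t+t\partial_j$ and $\mathcal Z=\{1,\partial_0,\partial_1,\partial_2,\Omega,Z_1,Z_2\}$. Each $\Gamma\in\mathcal Z$ commutes with $\Box$, and $[\Gamma,\partial_\mu]$ is either $0$ or some $\pm\partial_\nu$. For $\Gamma\ne1$ one has $\Gamma Q_0(f,f)=2Q_0(f,\Gamma f)$.

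For $f=f(t,x)$ at a fixed time, and for $h=h(x)$, we define
\begin{gather*}
\|f\|_{k,a}=\sum_{\Gamma\in\mathcal Z}\sum_{|\alpha|\le k}\|\tau^a\partial_x^\alpha\Gamma f\|_{L^2},\qquad
|f|_{k,a}=\sum_{|\alpha|\le k}\|\tau^a\partial_x^\alpha f\|_{L^\infty},\\
\|h\|_{H^k_a}=\sum_{|\alpha|\le k}\|\jb x^a\partial_x^\alpha h\|_{L^2},
\end{gather*}
and $\|f\|_k=\|f\|_{k,0}$. Note that $\|\nabla f\|_{k,a}\lesssim\|f\|_{k+1,a}$. For $a\le b$ we have $\|f\|_{k,a}\le t^{a-b}\|f\|_{k,b}$, and the same holds for $|f|_{k,a}$. The Leibniz rule gives
\begin{equation}\label{leib}
|fg|_{k,a+b}\lesssim|f|_{k,a}|g|_{k,b},\qquad
\|fg\|_{k,c}\lesssim\|f\|_{k,a}|g|_{k,c-a}+|f|_{k,c-b}\|g\|_{k,b}.
\end{equation}
Throughout the paper we fix
\[
m=500,\qquad \delta=\tfrac1{10},\qquad 0<\kappa\le\tfrac1{10}.
\]
Implicit constants may depend on $\kappa$, but not on the solution or on time.

\begin{thm}[Main Theorem]\label{thm:main}
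There are $\e_0,C>0$ with the following property. If the data are real and $\|W(1)\|_{H^m_{1+\kappa}}\le\e\le\e_0$, then \eqref{sys} has a unique global solution with $W\in C^0([1,\infty);H^m)$. It satisfies
\[
|\partial u|\le C\e\,\tau^{-1/2},\qquad |v|+|\partial v|\le C\e\,\tau^{-1}.
\]
If moreover $W(1)\in H^n$ for an integer $n\ge m$, then $W\in C^0([1,\infty);H^n)$.
\end{thm}

The quantity that we propagate is
\[
X(t)=\|W(t)\|_3+|\vec v(t)|_{3,1}.
\]

\begin{thm}[Bootstrap Argument]\label{thm:boot}
There are $C_0\ge1$ and $\eta_0\in(0,1)$ with the following property. Let $(u,v)$ be a real smooth solution of \eqref{sys} on $[1,T]$, compactly supported in $x$. Assume that, for some $\e\le\eta\le\eta_0$,
\begin{equation}\label{boot}
\|W(1)\|_{H^m_{1+\kappa}}\le\e,\qquad X(t)\le\eta\quad\text{on }[1,T].
\end{equation}
Then, on $[1,T]$,
\[
X(t)\le C_0(\e+\eta^2),\qquad \|W(t)\|_{H^m}\le C_0\e t^3,\qquad |\partial u|\le C_0\eta\,\tau^{-1/2}.
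\]
\end{thm}

\subsection{Preliminary results}

\subsubsection*{Local theory}

The right hand sides of \eqref{sys} contain no second time derivative. Hence
\begin{equation}\label{dtW}
\partial_tW=\text{linear terms in }(W,\nabla W)+\text{bilinear terms in $W$ and $\nabla W$},
\end{equation}
with constant coefficients. In particular, $\|W(1)\|_{H^m_{1+\kappa}}\le\e\le1$ implies
\begin{equation}\label{init}
\|W(1)\|_{6,\kappa}+X(1)\lesssim\e .
\end{equation}

The functions $\phi_\pm=u\pm v$ satisfy $\Box\phi_\pm=\pm Q_0(v,\partial_1\phi_\pm)\mp v$. This can be written
\[
\partial_t^2\phi_\pm=\pm\partial_tv\,\partial_1\partial_t\phi_\pm+c_\pm^{jk}\partial_j\partial_k\phi_\pm\mp v,
\]
where $(c_\pm^{jk})$ is symmetric and differs from the identity matrix by $O(|\nabla v|)$. Adjoin the equations $c_\pm^{jk}\partial_t(\partial_k\phi_\pm)=c_\pm^{jk}\partial_k(\partial_t\phi_\pm)$ and $2\partial_tv=\partial_t\phi_+-\partial_t\phi_-$. For small $|W|$, this is a symmetric hyperbolic system for $(\partial\phi_+,\partial\phi_-,v)$, which is an invertible linear image of $W$.

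The classical theory of such systems \cite[Chapter 2]{Ma} gives a constant $c_0>0$ such that the following holds. If $n\ge3$, $W(1)\in H^n$ and $\|W(1)\|_{H^3}\le c_0$, there is a unique maximal solution $W\in C^0([1,T^*);H^n)$, and:
\begin{itemize}
\item[(L1)] if $\|W(t)\|_{H^3}\le c_0$ on $[1,T^*)$, then $T^*=\infty$;
\item[(L2)] if the data are in $C_0^\infty$, the solution is smooth and compactly supported in $x$;
\item[(L3)] if solutions $W^j$ satisfy $\|W^j\|_{H^3}\le c_0$ on $[1,T^*)$ and $W^j(1)\to W(1)$ in $L^2$, then $W^j(t)\to W(t)$ in $L^2$ for each $t<T^*$.
\end{itemize}

\subsubsection*{Calculus inequalities}

Let $S=t\partial_t+x\cdot\nabla$, $G=\nabla+\omega\partial_t$, $Z=(Z_1,Z_2)$ and $\omega^\perp=(-\omega_2,\omega_1)$. The identities
\[
S\pm\omega\cdot Z=(t\pm r)(\partial_t\pm\partial_r),\qquad \Omega+\omega^\perp\cdot Z=\tau\,\omega^\perp\cdot\nabla
\]
give
\begin{equation}\label{vf}
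\jb q|\partial f|+\tau|Gf|\lesssim|Sf|+\sum_{\Gamma\in\mathcal Z}|\Gamma f|.
\end{equation}
Since $Q_0(f,g)=\partial_tf\;\omega\cdot Gg-Gf\cdot\nabla g$, we also have
\begin{equation}\label{null}
|Q_0(f,g)|\le|\partial f||Gg|+|Gf||\partial g|.
\end{equation}

Let $\mathcal A_r=\{y: r\le|y|\le r+1\}$. In polar coordinates, one-dimensional Sobolev inequalities give $\|h\|_{L^\infty_\theta}^2\lesssim\|h\|_{L^2_\theta}\|(h,\Omega h)\|_{L^2_\theta}$ on each circle, and $r\|h(r,\cdot)\|_{L^2_\theta}^2\lesssim\|h\|_{H^1(\mathcal A_r)}^2$. Therefore
\begin{equation}\label{ann}
r|h(x)|^2\lesssim\|h\|_{H^1(\mathcal A_r)}\|(h,\Omega h)\|_{H^1}.
\end{equation}

On a unit square $K$, the Gagliardo-Nirenberg inequalities give, for $|\beta|+|\gamma|\le k$,
\begin{equation}\label{moser}
\|\partial_x^\beta f\,\partial_x^\gamma g\|_{L^2(K)}\lesssim\|f\|_{L^\infty(K)}\|g\|_{H^k(K)}+\|f\|_{H^k(K)}\|g\|_{L^\infty(K)} .
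\end{equation}
Every weight in this paper varies by a bounded factor on a unit square, uniformly in $t$. Weighted Sobolev, product and interpolation inequalities thus follow from the unweighted ones on the squares of a tiling.

\subsubsection*{Two estimates for constant coefficient equations}

In the next two lemmas, $f$ and $g$ are real, smooth on $[1,T]\times\R^2$ and compactly supported in $x$, and $t\in[1,T]$. We put
\begin{equation}\label{prof}
f_+=(\partial_t+i\Lambda)f,\qquad Pf=e^{-it\Lambda}f_+,\qquad\text{so that}\quad\partial_tPf=e^{-it\Lambda}(\Box+1)f .
\end{equation}
Each component of $\vec f$ is the real or imaginary part of $\sigma(D)f_+$, where $\sigma(D)$ is one of $1$, $\Lambda^{-1}$, $\partial_j\Lambda^{-1}$. These multipliers are bounded on $H^k_a$ for $0\le a\le2$, as one sees by commuting them with $x$ and interpolating. We shall use the dispersive estimate
\begin{equation}\label{disp}
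\|e^{it\Lambda}h\|_{L^\infty(\R^2)}\lesssim t^{-1}\|h\|_{W^{3,1}(\R^2)} .
\end{equation}
It is the sum over dyadic frequencies $N\ge1$ of the standard kernel bound $CN^2t^{-1}$; see \cite[Section 2.5]{NS}.

\begin{lem}\label{lem:kg}
If $F=(\Box+1)f$, then
\[
\|\vec f(t)\|_3+|\vec f(t)|_{3,1}\lesssim\|\vec f(1)\|_{6,\kappa}+\int_1^t\|F(s)\|_{6,\kappa}\,ds+\|F(t)\|_{6,1+\kappa}.
\]
\end{lem}

\begin{proof}
Call $M$ the right hand side. From
\begin{equation}\label{comm}
x_je^{\pm it\Lambda}=e^{\pm it\Lambda}(x_j\mp tD_j\Lambda^{-1})
\end{equation}
we get, for $a=0$ and $a=1$, and then by interpolation for $a=\kappa$,
\begin{equation}\label{wt}
\|\jb x^ae^{-it\Lambda}h\|_{L^2}\lesssim\|\tau^ah\|_{L^2}.
\end{equation}
Integrating \eqref{prof} with $\Gamma f$ in place of $f$ therefore gives
\[
\|P\Gamma f(t)\|_{H^6_\kappa}\lesssim M,\qquad\Gamma\in\mathcal Z .
\]
This bounds $\|\vec f(t)\|_3$.

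Next, using $\partial_t^2f=F-\Lambda^2f$ and $\Lambda x_j\Lambda=x_j\Lambda^2-\partial_j$, we compute
\[
(Z_jf)_+=x_j\partial_t^2f+\partial_jf+i\Lambda x_j\partial_tf+t\partial_jf_+=(i\Lambda x_j+t\partial_j)f_++x_jF .
\]
By \eqref{comm}, this says that
\[
i\Lambda x_jPf=PZ_jf-e^{-it\Lambda}(x_jF).
\]
Applying $\Lambda^{-1}$ and using \eqref{wt}, we obtain $\|Pf(t)\|_{H^6_{1+\kappa}}\lesssim M$.

Finally, $H^3_{1+\kappa}\subset W^{3,1}$ by the Cauchy-Schwarz inequality. So \eqref{disp}, \eqref{comm} and the embedding $H^2\subset L^\infty$ give
\[
t\|e^{it\Lambda}h\|_{L^\infty}+\|x_je^{it\Lambda}h\|_{L^\infty}\lesssim\|h\|_{H^3_{1+\kappa}}.
\]
Taking $h=\partial_x^\alpha\sigma(D)Pf(t)$ with $|\alpha|\le3$ bounds $|\vec f(t)|_{3,1}$.
\end{proof}

\begin{lem}\label{lem:bil}
Let $Y(f)=\|\vec f(1)\|_{H^4}+\int_1^T\|(\Box+1)f\|_{H^4}\,ds$. For $\mu=0,1,2$,
\[
\Big\|\int_1^te^{-is|D|}\,\partial_\mu Q_0(f,g)(s)\,ds\Big\|_{H^3}\lesssim Y(f)\,Y(g).
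\]
\end{lem}

\begin{proof}
Each component of $\partial f(s)$ has the form $e^{is\Lambda}A_+(s)+e^{-is\Lambda}A_-(s)$, where $A_+$ is a constant multiple of some $\sigma(D)Pf$ and $A_-=\overline{A_+}$. For $A=A_\pm$ set
\[
A^*(\zeta)=|\hat A(1,\zeta)|+\int_1^T|\partial_s\hat A(s,\zeta)|\,ds .
\]
Then $|\hat A(s,\zeta)|\le A^*(\zeta)$. By \eqref{prof} and Minkowski's inequality, $\|\jb\zeta^4A^*\|_{L^2}\lesssim Y(f)$. Define $B$ and $B^*$ from $g$ in the same way.

Let $I=\int_1^te^{-is|D|}Q_0(f,g)\,ds$. Then $\hat I(\xi)$ is a finite linear combination of integrals
\[
\int_{\R^2}\int_1^te^{is\Phi}\hat A(s,\zeta)\hat B(s,\zeta')\,ds\,d\zeta,\qquad \zeta'=\xi-\zeta,\quad\Phi=\pm\jb\zeta\pm\jb{\zeta'}-|\xi| ,
\]
with independent signs. Put $\rho=(|\zeta|+|\zeta'|)/(\jb\zeta+\jb{\zeta'})$. We have
\[
|\xi|\le\rho\,(\jb\zeta+\jb{\zeta'}),\qquad
|\jb\zeta-\jb{\zeta'}|=\rho\,\big||\zeta|-|\zeta'|\big|\le\rho|\xi| .
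\]
Together with $\jb\zeta-|\zeta|\ge(2\jb\zeta)^{-1}$, this gives for all four choices of signs
\[
|\Phi|\ge(1-\rho)|\xi|\ge\frac{|\xi|}{2\jb\zeta\jb{\zeta'}} .
\]
An integration by parts bounds the integral in $s$ by $4|\Phi|^{-1}A^*(\zeta)B^*(\zeta')$. Hence
\[
|\xi|\,|\hat I(\xi)|\lesssim\sum_{A,B}\big(\jb\cdot A^*\big)*\big(\jb\cdot B^*\big)(\xi).
\]
Since $H^3$ is an algebra, $\||D|I\|_{H^3}\lesssim Y(f)Y(g)$. This settles $\mu=1,2$. For $\mu=0$ the integral in the statement equals $i|D|I+\big[e^{-is|D|}Q_0(f,g)\big]_{s=1}^{s=t}$, and $\|Q_0(f,g)(s)\|_{H^3}\lesssim Y(f)Y(g)$ for every $s$.
\end{proof}

\section{Energy Estimates}

From here to the end of subsection \ref{sub:wave}, $(u,v)$ satisfies the hypotheses of theorem \ref{thm:boot}, and $\eta_0$ is small.

\subsection{Pointwise estimates of the wave component}

\begin{lem}\label{lem:pt}
On $[1,T]\times\R^2$ we have
\[
|\partial u|\lesssim\eta\,\tau^{-1/2},\qquad
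|\partial w|+|\nabla\partial w|\lesssim\eta\,\tau^{-1/2}\jb q^{-1/2},\qquad
|Gw|\lesssim\eta\,\tau^{-1}.
\]
\end{lem}

\begin{proof}
The field $S$ does not belong to $\mathcal Z$, but its action on $\partial u$ can be read from the equation:
\begin{align*}
S\partial_tu&=Z_1\partial_1u+Z_2\partial_2u+t\,\Box u,\\
S\partial_1u&=Z_1\partial_tu-\Omega\partial_2u-x_1\Box u,\\
S\partial_2u&=Z_2\partial_tu+\Omega\partial_1u-x_2\Box u .
\end{align*}
By \eqref{sys} and \eqref{boot}, the $H^3$ norms of $t\,\Box u$ and $x_j\Box u$ are $\lesssim|\vec v|_{3,1}\|\vec v\|_{H^4}\lesssim\eta^2$. So $\|Sf\|_{H^3}\lesssim\eta$ for each component $f$ of $\partial u$. Now \eqref{vf} and the Sobolev embedding give the bound on $Gw$. Applying \eqref{vf} to $\partial_x^\alpha f$ and commuting, we also get
\begin{equation}\label{qL2}
\sum_{|\alpha|\le3}\|\jb q\,\partial\partial_x^\alpha f\|_{L^2}\lesssim\eta .
\end{equation}

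Let $h$ be a component of $\partial w$ or of $\nabla\partial w$. Since $\partial w=\partial_1\partial u$, we have $\|(h,\Omega h)\|_{H^1}\lesssim\|W\|_3\le\eta$. Thus \eqref{ann} and \eqref{qL2} give $r\jb q|h|^2\lesssim\eta^2$. The Sobolev embedding and \eqref{qL2} give $\jb q^2|h|^2\lesssim\eta^2$. As $\tau\le2r+|q|$, the second estimate follows.

For $r\ge t/2$, the first estimate follows from \eqref{ann}. On the disc $\mathcal B=\{r\le t/2\}$ we have $\jb q\ge t/2$. Agmon's inequality, rescaled from the unit disc, and \eqref{qL2} yield
\[
\|f\|_{L^\infty(\mathcal B)}^2\lesssim\|f\|_{L^2(\mathcal B)}\|\nabla^2f\|_{L^2(\mathcal B)}+t^{-2}\|f\|_{L^2(\mathcal B)}^2\lesssim\eta^2t^{-1}.\qedhere
\]
\end{proof}

\subsection{Propagation of the energy estimate}

\begin{prop}\label{prop:en}
On $[1,T]$ we have $\sum_{|\alpha|\le m}\|\tau\,\partial_x^\alpha W\|_{L^2}\lesssim\e t^3$.
\end{prop}

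\begin{proof}
Let $p=(q+\jb q)^2$, so that $dp/dq=2p/\jb q$ and $|\partial p|\lesssim p$. Define
\[
E=\sum_{|\alpha|\le m}\int p\,|\partial_x^\alpha W|^2dx,\qquad
\mathcal G=\sum_{|\alpha|\le m}\int\frac p{\jb q}\big(|G\partial_x^\alpha v|^2+|\partial_x^\alpha v|^2\big)dx .
\]
Write $L=Q_0(v,\partial_1\,\cdot\,)=b^{\mu\nu}\partial_\mu\partial_\nu$, where $b$ is symmetric and linear in $\partial v$, and repeated indices are summed. By \eqref{boot} and $\partial_t^2v=\Delta v-v+Q_0(v,w)$, we have $|b|+|\partial b|\lesssim\eta/t$.

For $|\alpha|\le m$, the functions $\phi=\partial_x^\alpha u$ and $\psi=\partial_x^\alpha v$ satisfy
\[
\Box\phi=L\psi+f_\alpha,\qquad(\Box+1)\psi=L\phi+g_\alpha,\qquad
f_\alpha=[\partial_x^\alpha,L]v,\quad g_\alpha=[\partial_x^\alpha,L]u .
\]
Multiply these equations by $p\,\partial_t\phi$ and $p\,\partial_t\psi$, add them and integrate. We get
\begin{multline}\label{id}
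\frac12\frac d{dt}\int p\,\big(|\partial\phi|^2+|\partial\psi|^2+\psi^2\big)+\int\frac p{\jb q}\big(|G\phi|^2+|G\psi|^2+\psi^2\big)\\
=\int p\,(\partial_t\phi\,L\psi+\partial_t\psi\,L\phi)+\int p\,(f_\alpha\partial_t\phi+g_\alpha\partial_t\psi).
\end{multline}

$\bullet$ \emph{The quasi-linear terms.} Let
\[
J_\alpha^\mu=b^{\mu\nu}(\partial_t\phi\,\partial_\nu\psi+\partial_t\psi\,\partial_\nu\phi)-\mathbf 1_{\mu=0}\,b^{\nu\lambda}\partial_\nu\phi\,\partial_\lambda\psi .
\]
Since $b$ is symmetric,
\[
\partial_t\phi\,L\psi+\partial_t\psi\,L\phi=\partial_\mu J_\alpha^\mu+O(|\partial b||\partial\phi||\partial\psi|).
\]
The first integral on the right of \eqref{id} is therefore $\frac d{dt}\int pJ_\alpha^0+O(\eta t^{-1}E)$. Moreover $\int pJ^0_\alpha=O(\eta E)$.

$\bullet$ \emph{The commutators.} They vanish for $\alpha=0$, so let $\alpha\ne0$, and let $K$ be a unit square. The function $f_\alpha$ is a sum of products of two derivatives of $\nabla\partial v$, of total order at most $m-1$. By \eqref{moser} and \eqref{boot},
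\[
\|f_\alpha\|_{L^2(K)}\lesssim\eta t^{-1}\|W\|_{H^m(K)} .
\]
Next, $g_\alpha=Q_0(\psi,w)+g_\alpha'$. Here $g'_\alpha$ is a sum of products of a derivative of $\nabla\partial v$ and a derivative of $\nabla\partial w$, of total order at most $m-2$. By \eqref{null}, \eqref{moser} and lemma \ref{lem:pt},
\begin{align*}
|Q_0(\psi,w)|&\lesssim\eta t^{-1}|\partial\psi|+\eta t^{-1/2}\jb q^{-1/2}|G\psi|,\\
\|g_\alpha'\|_{L^2(K)}&\lesssim\eta t^{-1}\|W\|_{H^m(K)}+\eta t^{-1/2}\sum_{|\beta|\le m-1}\|\jb q^{-1/2}\partial\partial_x^\beta v\|_{L^2(K)} .
\end{align*}
In the last sum we use $|\partial\partial_x^\beta v|\lesssim|G\partial_x^\beta v|+|\nabla\partial_x^\beta v|$. Both terms occur in $\mathcal G$, because $|\beta|\le m-1$. Summing over a tiling with the weight $p$, we find
\[
\|p^{1/2}f_\alpha\|_{L^2}+\|p^{1/2}g_\alpha\|_{L^2}\lesssim\eta t^{-1}E^{1/2}+\eta t^{-1/2}\mathcal G^{1/2}.
\]

$\bullet$ \emph{Conclusion.} For small $\eta_0$, the quantity $\widetilde E=\frac12E-\sum_\alpha\int pJ_\alpha^0$ is comparable to $E$. Summing \eqref{id} over $\alpha$ gives
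\[
\frac{d\widetilde E}{dt}+\mathcal G\le C\eta t^{-1}E+C\eta t^{-1/2}E^{1/2}\mathcal G^{1/2}\le C'\eta t^{-1}\widetilde E+\mathcal G .
\]
At $t=1$ we have $p\lesssim\jb x^2$, so $E(1)\lesssim\e^2$. If $C'\eta_0\le2$, it follows that $E(t)\lesssim\e^2t^2$.

It remains to see that $\tau\le9t^2p^{1/2}$. Since $q\ge-t$, we always have $p^{1/2}\ge(\jb t+t)^{-1}\ge(3t)^{-1}$, which suffices for $r\le2t$. For $r\ge2t$ we have $p^{1/2}\ge2q\ge r\ge2\tau/3$.
\end{proof}

\begin{cor}\label{cor:int}
On $[1,T]$ we have
\[
\|W\|_8+|\vec v|_{8,1}+|\vec w|_{8,1/2}\lesssim\eta t^\delta,\qquad |Q_0(w,w)|_{8,3/2}\lesssim\eta^2t^\delta .
\]
\end{cor}

\begin{proof}
With $0$ derivatives in place of $8$, these bounds hold without the factor $t^\delta$, by \eqref{boot}, lemma \ref{lem:pt} and \eqref{null}.

With $m-3$ derivatives, they hold with $t^6$ in place of $t^\delta$. Indeed, proposition \ref{prop:en} and the Sobolev embedding give $|W|_{m-2,1}\lesssim\eta t^3$, which takes care of the three uniform norms. By \eqref{dtW} we also have
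\[
\|W\|_{m-3}\lesssim\sum_{|\alpha|\le m-3}\|\tau\,\partial_x^\alpha(W,\partial W)\|_{L^2}\lesssim\eta t^3+\eta^2t^6 .
\]

We interpolate between the two cases, in $H^k(\R^2)$ for each $\Gamma W$, and in $W^{k,\infty}$ of each unit square for the uniform norms. The resulting power of $t$ is $6\cdot8/(m-3)<\delta$.
\end{proof}

\section{Uniform Estimates}

\subsection{The normal form}

Let $V=e^{-w/2}v$. The product rule gives
\[
(\Box+1)V=e^{-w/2}\Big[(\Box+1)v-Q_0(v,w)+\big(\tfrac14Q_0(w,w)-\tfrac12\Box w\big)v\Big].
\]
The first two terms in the bracket cancel by \eqref{sys}. Also $\Box u=\frac12\partial_1Q_0(v,v)$. Therefore
\begin{align}
(\Box+1)V&=F:=\Pi\,V,& \Pi&=\tfrac14Q_0(w,w)-\tfrac14\partial_1^2Q_0(v,v),\label{eqV}\\
2\,\Box u&=\partial_1Q_0(V,V)+\partial_1R,& R&=Q_0(v-V,v+V).\label{equ}
\end{align}

\begin{prop}\label{prop:nf}
On $[1,T]$ we have
\begin{gather}
\|\vec v-\vec V\|_{6,1/2}+|\vec v-\vec V|_{6,3/2}\lesssim\eta^2t^{2\delta},\label{quad}\\
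\|F\|_{6,3/2}+\|R\|_{6,3/2}\lesssim\eta^3t^{3\delta}.\label{cub}
\end{gather}
\end{prop}

\begin{proof}
We use \eqref{leib} and corollary \ref{cor:int} at each step. Write $v-V=gv$ with $g=1-e^{-w/2}$. Then $\vec g$ is a smooth function of $\vec w$ that vanishes at $0$, and $|\vec w|_{8,0}\lesssim\eta t^{\delta-1/2}\lesssim1$. By the chain rule,
\[
\|\vec g\|_6+|\vec g|_{6,1/2}\lesssim\|\vec w\|_6+|\vec w|_{6,1/2}\lesssim\eta t^\delta .
\]
Since $\vec v-\vec V$ is bilinear in $\vec g$ and $\vec v$, this proves \eqref{quad}.

The function $\Pi$ obeys the same bound \eqref{quad}. Indeed, $|Q_0(w,w)|_{6,3/2}$ is controlled by corollary \ref{cor:int}, and
\begin{gather*}
\|Q_0(w,w)\|_{6,1/2}\lesssim\|\vec w\|_6\,|\vec w|_{6,1/2},\\
\|Q_0(v,v)\|_{8,1}\lesssim\|\vec v\|_8\,|\vec v|_{8,1},\qquad |Q_0(v,v)|_{8,2}\lesssim|\vec v|_{8,1}^2 .
\end{gather*}

Thus $F$ and $R$ are sums of products $f_1f_2$, where $f_1$ obeys \eqref{quad} and $f_2$ is a component of $\vec v$ or $\vec V$. As $2\delta<1/2$, \eqref{quad} shows that $\|f_2\|_6+|f_2|_{6,1}\lesssim\eta t^\delta$ in both cases. Hence
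\[
\|f_1f_2\|_{6,3/2}\lesssim\|f_1\|_{6,1/2}\,|f_2|_{6,1}+|f_1|_{6,3/2}\,\|f_2\|_6\lesssim\eta^3t^{3\delta}.\qedhere
\]
\end{proof}

\subsection{Propagation of the estimate on the Klein-Gordon component}

\begin{prop}\label{prop:kg}
On $[1,T]$ we have $\|\vec v\|_3+|\vec v|_{3,1}\lesssim\e+\eta^2$.
\end{prop}

\begin{proof}
Since $3\delta+\kappa\le2/5$, estimates \eqref{init}, \eqref{quad} and \eqref{cub} give
\begin{equation}\label{VF}
\|\vec V(1)\|_{6,\kappa}\lesssim\e+\eta^2,\qquad\|F\|_{6,\kappa}\lesssim\eta^3t^{-11/10},\qquad\|F\|_{6,1+\kappa}\lesssim\eta^3 .
\end{equation}
Lemma \ref{lem:kg} and \eqref{eqV} yield the desired bound for $\vec V$. By \eqref{quad}, replacing $\vec V$ with $\vec v$ costs at most $C\eta^2t^{2\delta-1/2}\le C\eta^2$.
\end{proof}

\subsection{Propagation of the estimate on the wave component}\label{sub:wave}

\begin{prop}\label{prop:w}
On $[1,T]$ we have $\|\partial u\|_3\lesssim\e+\eta^2$.
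\end{prop}

\begin{proof}
It suffices to bound $\|\partial\Gamma u\|_{H^3}$ for each $\Gamma\in\mathcal Z$. Duhamel's formula for $(\partial_t+i|D|)\Gamma u$, together with \eqref{equ} and \eqref{init}, gives
\[
\|\partial\Gamma u(t)\|_{H^3}\lesssim\e+\Big\|\int_1^te^{-is|D|}\,\Gamma\partial_1Q_0(V,V)\,ds\Big\|_{H^3}+\int_1^t\|R\|_4\,ds .
\]
By \eqref{cub}, $\|R(s)\|_4\lesssim\eta^3s^{-6/5}$, so the last term is $O(\eta^3)$. The function $\Gamma\partial_1Q_0(V,V)$ is a linear combination of terms $\partial_\mu Q_0(V,\Gamma'V)$ with $\Gamma'\in\{1,\Gamma\}$. Since $(\Box+1)\Gamma'V=\Gamma'F$, \eqref{VF} shows that $Y(\Gamma'V)\lesssim\eta$. By lemma \ref{lem:bil}, the middle term is $O(\eta^2)$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of theorem \ref{thm:boot}]
Propositions \ref{prop:kg} and \ref{prop:w} give the bound on $X$. The other two bounds are contained in proposition \ref{prop:en} and lemma \ref{lem:pt}.
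\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Assume first that the data are in $C_0^\infty$. By (L2), $X$ is continuous on $[1,T^*)$. By \eqref{init}, we may enlarge $C_0$ so that $X(1)\le C_0\e$. Put $\eta=4C_0\e$. Take $\e$ so small that $\eta\le\eta_0$, that $4C_0\eta\le1$, and that $X\le\eta$ implies $\|W\|_{H^3}\le c_0$.

Theorem \ref{thm:boot} then improves $X\le\eta$ to $X\le\eta/2$ on any interval $[1,T]$. By continuity, $X\le\eta$ on $[1,T^*)$, and $T^*=\infty$ by (L1). For all $t\ge1$ we have obtained
\begin{equation}\label{final}
\|W\|_{H^3}\le c_0,\qquad\|W\|_{H^m}\lesssim\e t^3,\qquad\tau^{1/2}|\partial u|+\tau|\vec v|\lesssim\e .
\end{equation}

General data can be approximated by $C_0^\infty$ data in such a way that $W^j(1)\to W(1)$ in $H^m_{1+\kappa}$. To see this, cut off on the annulus $j\le|x|\le2j$ and mollify. Before cutting off $u(1)$, subtract its mean over that annulus; Poincar\'e's inequality then controls the terms in which the cut-off is differentiated.

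After halving $\e_0$, the corresponding solutions $W^j$ are global and satisfy \eqref{final} for large $j$. Let $W\in C^0([1,T^*);H^n)$ be the maximal solution with the given data. For $t<T^*$, (L3) gives $W^j(t)\to W(t)$ in $L^2$. The $H^m$ bound upgrades this to convergence in $H^3$, and hence to uniform convergence. So $W$ satisfies \eqref{final} on $[1,T^*)$, and $T^*=\infty$ by (L1). Uniqueness is part of the local theory.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:stingo}]
Conditions \eqref{data} and \eqref{hyp} give $\|\jb x^2W(1)\|_{L^2}+\|W(1)\|_{H^{3m}}\lesssim\e$. On each unit square, $\|h\|_{H^m(K)}\lesssim\|h\|_{L^2(K)}^{2/3}\|h\|_{H^{3m}(K)}^{1/3}$. Summing over a tiling with H\"older's inequality, we get
\[
\|W(1)\|_{H^m_{4/3}}\lesssim\|\jb x^2W(1)\|_{L^2}^{2/3}\,\|W(1)\|_{H^{3m}}^{1/3}\lesssim\e .
\]
Theorem \ref{thm:main} applies with $\kappa=1/10$. It gives a unique global solution with $(\partial u,v,\partial v)\in C^0([1,\infty);H^n)$, which is the assertion.
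\end{proof}

\end{document}
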